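\documentclass{amsart}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{intro}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tC}{\tilde C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ch}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Nm}{Nm}

\title{The exact range of the generic Prym-Torelli theorem for cyclic coverings}
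\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H40, 14H30, 14H42}
\keywords{Prym variety, Prym map, cyclic coverings, generic injectivity, Schottky-Jung identities}

\begin{document}

\begin{abstract}
We show that the Prym map for \'etale cyclic coverings of degree $n\geq3$ of curves of genus $g\geq3$ is generically injective if and only if $(g,n)$ is not one of $(3,3)$, $(4,3)$, $(3,4)$. The first two exceptions were known. In the third case we prove that the map has degree $2$. Hence a conjecture of Bor\'owka, Naranjo, Ortega and Shatsila fails for $(g,n)=(3,4)$ and holds in every other case. The degree is bounded from above on the fibre through a hyperelliptic cover, and the exception comes from the Schottky-Jung identities.
\end{abstract}

\maketitle

\section{Introduction}

By Torelli's theorem, no information is lost in passing from a curve to its polarised Jacobian. The Prym-Torelli problem asks if the same is true for a covering and its Prym variety. For \'etale double covers, the general covering can be recovered exactly when the base has genus at least $7$ \cite{DS,FS}. For cyclic covers of degree $n\geq3$, Bor\'owka and Shatsila \cite{BS} recently proved a generic Prym-Torelli theorem, again in genus at least $7$. Covers of hyperelliptic curves are treated in \cite{NOPS,BNOS,Sh}. In this paper we find the exact range of the generic theorem for $g\geq3$.

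We work over $\CC$. Let $\cR_g[n]$ be the moduli space of connected \'etale cyclic covers $f:\tC\to C$ of degree $n$ of smooth curves of genus $g$, or equivalently of pairs $(C,\langle\eta\rangle)$ with $\eta\in JC$ of order $n$. It is irreducible of dimension $3g-3$. The Prym variety $P(f)=\Ker(\Nm_f)^0\subset J\tC$ has dimension $(n-1)(g-1)$ and inherits a polarisation $\Xi$ of type $(1,\dots,1,n,\dots,n)$, with $g-1$ entries equal to $n$. This defines the Prym map
\[
\cP_g[n]:\cR_g[n]\longrightarrow\mathcal A_{(n-1)(g-1)}^{(1,\dots,1,n,\dots,n)}.
\]
When it is generically finite, its degree means its degree onto its image.

The map $\cP_3[3]$ has positive-dimensional fibres, since its image lies in a Shimura variety of dimension $4$, and $\cP_4[3]$ has degree $16$ by a theorem of Faber \cite{Faber}. Bor\'owka, Naranjo, Ortega and Shatsila conjectured that $\cP_g[n]$ is generically injective whenever $g\geq3$ and $n\geq4$ \cite[Conjecture 1]{BNOS}. We prove that the conjecture has exactly one counterexample, and we also settle the remaining cases with $n=3$.

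\begin{intro}[Theorems \ref{thm:main} and \ref{thm:two}]
Let $g\geq3$ and $n\geq3$. The Prym map $\cP_g[n]$ is generically injective if and only if
\[
(g,n)\notin\{(3,3),\ (4,3),\ (3,4)\}.
\]
The map $\cP_3[4]$ has degree $2$.
\end{intro}

The proof in \cite{BS} recovers $C$ as a locus of rank-one tensors in the tangent space to the image, and it is shown there that this locus is too large when $g\leq5$. We follow instead the strategy of \cite{DS,FS} and study one special fibre, together with the singular covers in it. We take the fibre through a very general cover of a hyperelliptic curve. As in \cite{NOPS,BNOS,Sh}, the Prym variety then determines two quotients $C_0,C_1$ of $\tC$. We observe that $\tC$ embeds in $C_0\times C_1$ with self-intersection $8-2(g-1)(n-2)$. When this number is negative, $\tC$ is determined by its numerical class. It is zero for $(g,n)=(3,4)$ and $(5,3)$, and there we get only the bound $2$ at first.

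For $(5,3)$ a tangent space computation lowers the bound to $1$. For $(3,4)$ the bound is attained. The image of $\cP_3[4]$ is a hypersurface in a period space of dimension $7$, and two applications of the Schottky-Jung identities give a local equation for it. This equation forces two different Wirtinger degenerations to fill out the same piece of the hypersurface.

The paper is organised as follows. Section 2 contains background and a criterion for bounding the degree. Section 3 describes the fibre through a hyperelliptic cover. Generic injectivity is proved in Section 4, and Section 5 deals with $\cP_3[4]$.

\section{Preliminaries}

Let $[f:\tC\to C]\in\cR_g[n]$ with $n\geq3$, let $G=\langle\sigma\rangle$ be the deck group, and put $P=P(f)$. The kernel of the polarisation is $K(\Xi)=P\cap f^*JC$. Since $\sigma$-invariant line bundles descend to $C$, it is also the set of points of $P$ fixed by $\sigma$. If $C$ is hyperelliptic, the lifts of its hyperelliptic involution $\iota$ are involutions. They generate a dihedral group of order $2n$ and act as $-1$ on $f^*JC$. We use the following result.

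\begin{prop}[{\cite[Proposition 2.1]{BNOS}, \cite[Proposition 2.1]{BS}}]\label{prop:group}
Let $G_P$ be the group of polarised automorphisms of $P$ which are trivial on $K(\Xi)$. If $C$ is not hyperelliptic, then $G_P=G$. If $C$ is hyperelliptic and $j$ is a lift of $\iota$, then $G_P=\langle\sigma,-j\rangle$ is dihedral of order $2n$.
\end{prop}

In both cases $G$ is the only cyclic subgroup of order $n$ in $G_P$.

\subsection{The codifferential of the Prym map}
Fix a primitive $n$-th root of unity $\zeta$. For a suitable generator $\eta$, the $\zeta^k$-eigenspace of $\sigma$ in $H^0(\Omega^1_P)$ is $V_k=H^0(K_C\otimes\eta^k)$, where $0\neq k\in\ZZ/n$. It has dimension $g-1$. We work with period maps, from deformation spaces of covers to the Siegel space. By \cite[Proposition 4.1]{LO}, the codifferential of the period map at $f$ is the map
\begin{equation}\label{eq:codiff}
\Sym^2\Big(\bigoplus_{k\neq0}V_k\Big)\longrightarrow H^0(K_C^2)
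\end{equation}
which is multiplication on $V_k\cdot V_{-k}$ and zero on the other summands.

\subsection{Stable covers and the degree}\label{sec:stable}
A \emph{stable cover} is a limit of covers in $\cR_g[n]$, that is, a stable curve with an action of $G$ which is free away from the nodes and balanced at the nodes. Its base is a stable curve of genus $g$. Stable covers have a compact moduli space. Each stable cover $f'$ has a versal deformation over a polydisc $\Delta_{f'}$ of dimension $3g-3$, and the singular covers form a divisor with normal crossings in it \cite{ACV}.

Let $\tC_t$ be the top curve of a smooth cover near $f'$. Let $\Lambda\subset H_1(\tC_t,\ZZ)$ be the lattice of its Prym variety, and let $W\subset H_1(\tC_t,\ZZ)$ be the span of the vanishing cycles. If the class of a vanishing cycle $\gamma$ is not $G$-invariant, then $\gamma-\sigma\gamma$ is a non-zero element of $\Lambda$ whose Hodge norm tends to $0$. In that case the Prym varieties leave every compact set as we approach $f'$.

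Otherwise $\Lambda\subset W^\perp$, the monodromy on $\Lambda$ is trivial, and the period map extends holomorphically to $\Delta_{f'}$. We then say that $f'$ has \emph{compact Prym}, and we write $P(f')$ for the limit. If $X$ is the normalisation of the top curve of $f'$, then $W^\perp/W=H_1(X,\ZZ)$. So there is a $G$-equivariant isogeny
\begin{equation}\label{eq:isogeny}
P(f')\longrightarrow P_X:=\im(1-\sigma)\subset JX,
\end{equation}
which pulls the principal polarisation of $JX$ back to $\Xi$.

Now fix a smooth cover $f_0$ and put $P_0=P(f_0)$. A \emph{marked cover} is a pair $(f',\varphi)$, where $f'$ is a stable cover with compact Prym and $\varphi:P_0\to P(f')$ is a polarised isomorphism. Two smooth marked covers $(f',\varphi')$ and $(f'',\varphi'')$ are \emph{equivalent} if $\varphi''=\pm a_*\varphi'$ for an isomorphism of covers $a$.

Let $\cU$ be a small $\Aut(P_0,\Xi)$-invariant neighbourhood of the period point of $P_0$ in the Siegel space. After shrinking $\Delta_{f'}$, a marked cover gives a period map $\Delta_{f'}\to\cU$. Suppose that the period map of $(f_0,\id)$ is an immersion. We may then assume that its image is a closed submanifold $B\subset\cU$. We say that $(f',\varphi)$ \emph{lies over} $B$ if its period map factors through $B$.

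\begin{lem}\label{lem:degree}
Assume that every marked cover lying over $B$ is smooth, that its period map is an immersion, and that these marked covers form at most $e$ equivalence classes. Then $\cP_g[n]$ is generically finite of degree at most $e$.
\end{lem}

\begin{proof}
The stable covers with Prym variety $P_0$ form a compact set. Cover it by finitely many small deformation spaces $\Delta_{f'}$; each $f'$ has finitely many markings. By compactness, these spaces contain every cover whose Prym variety is close enough to $P_0$.

If $(f',\varphi)$ does not lie over $B$, the preimage of $B$ in $\Delta_{f'}$ has dimension less than $3g-3$, so its image has measure zero in $B$. Hence, for almost every $b\in B$ near $P_0$, each cover with Prym variety $b$ is the preimage of $b$ under the period map of a marked cover lying over $B$. These period maps are injective, and equivalent marked covers give isomorphic preimages. So the fibre of $\cP_g[n]$ has at most $e$ points for a set of covers of positive measure.
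\end{proof}

\section{The fibre through a hyperelliptic cover}

In Sections 3 and 4 we assume that $g\geq3$ and $(g-1)(n-2)\geq4$. This excludes only $(3,3)$ and $(4,3)$. Equality holds exactly for $(g,n)=(3,4)$ and $(5,3)$.

Let $\cH\subset\cR_g[n]$ be the locus of covers of hyperelliptic curves. If $n$ is even, we require in addition that $\eta^{n/2}=\cO_C(w_1+w_2-w_3-w_4)$ for four distinct Weierstrass points $w_i$. The locus $\cH$ is non-empty and of pure dimension $2g-1$.

\subsection{Smooth covers in the fibre}
Let $[f_0:\tC\to C]\in\cH$. Choose lifts $j_0,j_1$ of $\iota$ with $j_1j_0=\sigma$, and let $\pi_i:\tC\to C_i=\tC/\langle j_i\rangle$ be the quotient maps. For odd $n$, each $j_i$ has $2g+2$ fixed points. For even $n$, we may assume that $j_0$ has $4g-4$ fixed points and $j_1$ has $8$. By the Riemann-Hurwitz formula,
\[
g(C_0)+g(C_1)=(n-1)(g-1),\qquad g(C_i)\geq3,
\]
and $g(C_1)\geq4$ unless $(g,n)=(3,4)$.

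Since $\pi_i$ is ramified, $\pi_i^*$ identifies $JC_i$ with $\im(1+j_i)\subset P_0$, and $\Xi$ restricts to twice the principal polarisation. A point of $JC_0\cap JC_1$ is fixed by $\sigma$, so it lies in $f_0^*JC$ and is killed by $2$. Hence the sum map $JC_0\times JC_1\to P_0$ is an isogeny. The homomorphism $T=\pi_{1*}\pi_0^*:JC_0\to JC_1$ is the restriction of $1+j_1$. Its dual $T^\dagger$ satisfies $T^\dagger T=2+\sigma+\sigma^{-1}$ on $JC_0$, so $T\neq0$.

The involutions $j_0$ and $j_1$ agree at no point, so $(\pi_0,\pi_1)$ embeds $\tC$ in $C_0\times C_1$. For a curve $Y\subset C_0\times C_1$ of bidegree $(2,2)$ and $z\in C_0$, let $Y(z)$ be the corresponding divisor of degree $2$ on $C_1$. The numerical class of $Y$ is determined by the homomorphism $JC_0\to JC_1$ that it induces. For $Y=\tC$ this homomorphism is $T$.

\begin{lem}\label{lem:rigid}
If $(g-1)(n-2)\geq5$, then $\tC$ is the only irreducible curve in its numerical class. If $(g-1)(n-2)=4$, there is at most one other.
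\end{lem}

\begin{proof}
By adjunction,
\[
\tC^2=2n(g-1)-2(2g(C_0)-2)-2(2g(C_1)-2)=8-2(g-1)(n-2).
\]
This proves the first claim.

Let $(g,n)=(3,4)$ or $(5,3)$, so that $\tC^2=0$ and $g(C_0)=g(C_1)$. The pullback of $\Xi$ to $JC_0\times JC_1$ has matrix $\left(\begin{smallmatrix}2&T^\dagger\\T&2\end{smallmatrix}\right)$. Its Euler characteristic is therefore the determinant of $4-T^\dagger T=2-\sigma-\sigma^{-1}$ on the tangent space of $JC_0$. This is $2\cdot2\cdot4$ in the first case and $3^4$ in the second. In both cases it equals $n^{g-1}=\chi(\Xi)$, so the sum map is an isomorphism. Thus the restriction $\operatorname{Pic}^0(C_0\times C_1)\to J\tC$ is injective.

Let $Y,Y'\neq\tC$ be irreducible curves in the class of $\tC$. They are disjoint from $\tC$. So $\cO(Y-Y')$ is trivial on $\tC$, hence trivial, and $Y(z)\sim Y'(z)$ for all $z$. If $Y\neq Y'$, the general divisor $Y(z)$ moves in a pencil. Then $C_1$ is hyperelliptic and all the $Y(z)$ belong to its $g^1_2$. This gives $T=0$, a contradiction.
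\end{proof}

For $n=4$ the Prym variety has an extra automorphism. The maps $-\sigma^2$ on $JC_0$ and $\id$ on $JC_1$ agree on $JC_0\cap JC_1$, so they define an automorphism $\psi$ of $P_0$. It acts trivially on $V_1\oplus V_3$ and as $j_1=-j_0$ on $V_2$. In particular, it preserves $\Xi$ and commutes with $j_0$ and $j_1$.

\begin{prop}\label{prop:smooth}
Put $e=1$ if $(g-1)(n-2)\geq5$, and $e=2$ otherwise. Every smooth marked cover $(f',\varphi)$ has $[f']\in\cH$. Moreover, there are at most $e$ equivalence classes such that, for every smooth marked cover, either $(f',\varphi)$ is in one of them, or $n=4$ and $(f',\varphi\psi)$ is in one of them.
\end{prop}

\begin{proof}
By Proposition \ref{prop:group}, the base of $f':\tC'\to C'$ is hyperelliptic, and $j_i'=\varphi j_i\varphi^{-1}$ is induced by a lift of its hyperelliptic involution. Such a lift has fixed points. So $\varphi$ induces polarised isomorphisms $JC_i\to JC_i'$, where $C'_i=\tC'/\langle j_i'\rangle$. Comparing the genera shows that $[f']\in\cH$. By the strong Torelli theorem, these isomorphisms are $\varepsilon_ia_{i*}$, with $\varepsilon_i=\pm1$ and isomorphisms $a_i:C_i\to C_i'$. The curve
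\[
Y=(a_0\times a_1)^{-1}(\tC')\subset C_0\times C_1
\]
has bidegree $(2,2)$ and induces $\varepsilon_0\varepsilon_1T$.

We claim that we can arrange $\varepsilon_0=\varepsilon_1$. If $C_1$ is hyperelliptic, we may change $a_1$ by its hyperelliptic involution. If $n=4$, replacing $\varphi$ by $\varphi\psi$ changes the sign $\varepsilon_0$.

In the remaining case $C_1$ is non-hyperelliptic of genus at least $4$. Suppose that $\varepsilon_0\neq\varepsilon_1$. Then the divisors $\tC(z)+Y(z)$ are linearly equivalent and have no common point. By Clifford's theorem they are the fibres of a map $u:C_1\to\PP^1$ of degree $4$. As $\tC(z)$ lies in a fibre of $u$, the map $u\pi_1$ is invariant under $j_0$ as well as $j_1$. Hence $2n$ divides $8$, contrary to $n\neq4$. The claim follows.

When $\varepsilon_0=\varepsilon_1$, the curve $Y$ is numerically equivalent to $\tC$, so Lemma \ref{lem:rigid} leaves at most $e$ possibilities for it. Two marked covers with the same $Y$ have isomorphic top curves, compatibly with the two involutions. Under this isomorphism the markings agree up to a common sign on $JC_0+JC_1=P_0$. So the two marked covers are equivalent.
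\end{proof}

\subsection{Infinitesimal properties}
By Proposition \ref{prop:smooth}, the restriction of $\cP_g[n]$ to $\cH$ has finite fibres. \emph{From now on $f_0$ is a very general point of a component of $\cH$.} Then the other smooth covers in its fibre are very general points of $\cH$ too.

Let $x:C\to\PP^1$ be the hyperelliptic map and write $j=j_0$. For $k\neq0$ put $E_k=x_*(K_C\otimes\eta^k)$. This is a bundle of rank $2$ and degree $g-3$, with $H^0(E_k)=V_k$ and $H^1(E_k)=0$.

\begin{lem}\label{lem:generated}
All the bundles $E_k$ are globally generated.
\end{lem}

\begin{proof}
The assertion is equivalent to $H^1(E_k(-1))=0$. By Serre duality, this says that $\eta^k$ is not of the form $\cO_C(p-q)$. Suppose that it is, and let $d$ be its order. If $d=2$, then $p$ and $q$ are Weierstrass points, which the definition of $\cH$ excludes.

If $d\geq3$, let $F$ be a function with divisor $dp-dq$. Then $\Psi=F/\iota^*F$ is non-constant of degree at most $2d$, and $\iota^*\Psi=1/\Psi$. The form $d\Psi/\Psi$ has at most four simple poles, hence at most $2g+2$ zeros, and $\iota$ permutes these. So the critical values of $\Psi$ other than $0,\infty,\pm1$ form at most $g+1$ pairs $\{c,1/c\}$. By the Riemann existence theorem, such curves $C$ depend on at most $g+1<2g-1$ parameters.
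\end{proof}

Under $\iota$, the space $H^0(K_C^2)$ splits into an invariant part $H^0(K_C^2)^+$, which is the cotangent space to $\cH$, and an anti-invariant part $H^0(K_C^2)^-$ of dimension $g-2$.

\begin{lem}\label{lem:immersion}
The image of $V_1\otimes V_{-1}$ under multiplication contains $H^0(K_C^2)^-$, and the period map is an immersion at $f_0$.
\end{lem}

\begin{proof}
Consider the map
\[
\textstyle\bigwedge^2V_1\to H^0(K_C^2)^-,\qquad \alpha\wedge\beta\mapsto\alpha\cdot j\beta-\beta\cdot j\alpha.
\]
It comes from a non-zero alternating form on the generic fibre of $E_1$, so it has the same kernel as $\bigwedge^2H^0(E_1)\to H^0(\det E_1)$. By Lemma \ref{lem:generated}, $E_1=\cO(a)\oplus\cO(b)$ with $a,b\geq0$. So the latter map is onto, and both maps have rank $g-2$. This proves the first claim. The restriction of the period map to $\cH$ has finite fibres, so it is an immersion at a general point. Together these facts show that \eqref{eq:codiff} is surjective.
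\end{proof}

The next lemma plays the role of the simplicity theorem that is proved for prime $n$ in \cite{NOPS}.

\begin{lem}\label{lem:end}
Let $u\in\End(P_0)\otimes\CC$ induce a non-zero map $V_1\to V_l$, and let $u^\dagger:V_{-l}\to V_{-1}$ be the map induced by its Rosati adjoint. Then both maps are bijective and $l=\pm1$.
\end{lem}

\begin{proof}
For $\alpha,\beta\in V_k$ put $\langle\alpha,\beta\rangle=\alpha\cdot j\beta+\beta\cdot j\alpha\in H^0(K_C^2)^+$. This extends to a $\CC(x)$-bilinear form on the generic fibre of $E_k$. That fibre is a line over $\CC(C)$, and the form is a multiple of the norm form of $\CC(C)/\CC(x)$. In particular it is anisotropic.

An isometry between two such planes is either $\CC(C)$-linear or $\iota$-semilinear, and a $\CC(C)$-linear isometry of one plane has determinant $1$. So an isometry of bundles $E_1\simeq E_l$ forces $\eta^l\simeq\eta^{\pm1}$. An isometry of $E_1$ with determinant $-1$ would force $\eta\simeq\eta^{-1}$, so there is none.

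As $f_0$ is very general, $u$ extends along $\cH$. It therefore commutes with the cup product by every tangent vector $\xi$ to $\cH$. Pairing with the polarisation gives $\xi(u\alpha\cdot\gamma)=\xi(\alpha\cdot u^\dagger\gamma)$ for $\alpha\in V_1$ and $\gamma\in V_{-l}$. With $u'=ju^\dagger j:V_l\to V_1$, this reads
\[
\langle u\alpha,\beta\rangle=\langle\alpha,u'\beta\rangle,\qquad \alpha\in V_1,\ \beta\in V_l.
\]
The forms are non-degenerate and the bundles are globally generated. Hence $u$ and $u'$ preserve $\CC(x)$-linear relations, and they are induced by maps of bundles $E_1\to E_l$ and $E_l\to E_1$.

The endomorphism $A=u'u$ of $E_1$ satisfies $\langle\alpha,A\beta\rangle=\langle u\alpha,u\beta\rangle$. So it is self-adjoint and non-zero, and its eigenvalues are constants. Suppose that $A$ is not a scalar, and let $c$ be an eigenvalue. The kernel and the image of $A-c$ are orthogonal lines in the generic fibre, and they are distinct by anisotropy. Thus $A$ has two distinct eigenvalues, and $E_1$ is the orthogonal sum of the two eigenbundles. The associated reflection is an isometry of determinant $-1$, which is impossible. So $A$ is a non-zero scalar, and a multiple of $u$ is an isometry $E_1\simeq E_l$.
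\end{proof}

\subsection{Singular covers in the fibre}
For a smooth curve $D$, put
\[
JD\otimes A_2=\{(y_0,y_1,y_2)\in (JD)^3:\ y_0+y_1+y_2=0\},
\]
with the induced polarisation and the permutation action of $S_3$. The polarisation has Euler characteristic $3^{g(D)}$, and $S_3$ acts trivially on its kernel.

\begin{prop}\label{prop:singular}
If $n\geq4$, there are no singular marked covers. If $n=3$, the base of a singular marked cover $(f',\varphi)$ has a component whose normalisation $D$ has genus $g-1$. The cover is trivial over $D$, and $P(f')=JD\otimes A_2$.
\end{prop}

\begin{proof}
Let $(f',\varphi)$ be a singular marked cover with base $C'$, and let $X$ be the normalisation of its top curve. Its deck group acts trivially on $K(\Xi)$, so $\varphi$ identifies it with $G$. We identify $P_0$ with $P_X$ up to isogeny by \eqref{eq:isogeny}.

The Jacobian $JX$ is a product indexed by the components of $C'$. Apply Lemma \ref{lem:end} to the projections onto its factors. We find a component of $C'$, with normalisation $D$ and preimage $X_D\subset X$, such that $V_1$ and $V_{-1}$ are contained in $H^0(K_{X_D})$. Hence
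\begin{equation}\label{eq:eigen}
\dim H^1(X_D,\CC)_\zeta=2g-2.
\end{equation}

Let $X_0$ be a connected component of $X_D$, and let $d$ be the order of its stabiliser in $G$. Multiplying by $\zeta^{ds}$ on the component $\sigma^sX_0$ defines an element of $\End(JX_D)\otimes\CC$. It maps $V_1$ injectively into $V_{1+d}$. Here $1+d\not\equiv0\pmod n$, because $d$ divides $n\geq3$. By Lemma \ref{lem:end}, $1+d\equiv\pm1\pmod n$. So $d=n$, or $(n,d)=(4,2)$, or $(n,d)=(3,1)$.

Let $h$ be the genus of $D$, and let $r$ be the number of branch points of $X_0\to D$. If $d>1$, the left side of \eqref{eq:eigen} equals $2h-2+r$. The branch points lie over nodes, so this is at most the degree of $\omega_{C'}$ on $D$. Since $\omega_{C'}$ is ample of degree $2g-2$, the curve $C'$ is then irreducible, with $\delta=g-h\geq1$ nodes, and $r=2\delta$.

\emph{Case 1: $d=n$.} Here $X$ is connected. The automorphism $-j$ of $\Lambda$ is trivial on $K(\Xi)=\Lambda^\vee/\Lambda$. So it extends to the unimodular lattice $H_1(\tC_t,\ZZ)$ by the identity on $\Lambda^\perp$. The extension fixes $W$. It therefore induces a polarised involution of $JX$, which inverts $\sigma$ and is trivial on the image of $JD$.

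By the strong Torelli theorem, this involution comes up to sign from an involution of $X$ that inverts $\sigma$. The latter descends to a non-trivial involution $a$ of $D$, which preserves the branch set and acts as $\pm1$ on $JD$. Either $D/\langle a\rangle\simeq\PP^1$, or $h=1$ and $a$ is a translation. The branch points of $X\to D$ that are not fixed by $a$ form at most $\delta$ orbits. So in both cases the cover $X\to D$ depends on at most
\[
2h-1+\delta=2g-1-\delta
\]
parameters. But $P_0$ is very general in a family of dimension $2g-1$, so it cannot be isogenous to such a $P_X$.

\emph{Case 2: $(n,d)=(4,2)$.} Now $X$ consists of two copies of a ramified double cover of $D$. So $\Ker(1+\sigma)^0\subset JX$ is $JD$, with four times its principal polarisation. On the other hand, $\Ker(1+\sigma)^0\subset P_0$ is the image of the Prym variety $P'$ of the double cover $\tC/\langle\sigma^2\rangle\to C$, and $\Xi$ pulls back to four times the principal polarisation of $P'$. Thus \eqref{eq:isogeny} gives an isomorphism of principally polarised abelian varieties $P'\simeq JD$.

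By \cite[\S7]{Mumford} and the definition of $\cH$, the variety $P'$ is the polarised product of two Jacobians, of dimensions $1$ and $g-2$. This contradicts the indecomposability of $JD$.

\emph{Case 3: $(n,d)=(3,1)$.} By \eqref{eq:eigen}, $h=g-1$. The other components do not contribute to $P_X$, so $P_X=JD\otimes A_2$. The two polarisations in \eqref{eq:isogeny} have the same degree, so this isogeny is an isomorphism.
\end{proof}

\section{Generic injectivity of the cyclic Prym map}

\begin{thm}\label{thm:main}
Let $g\geq3$ and $n\geq3$. If $(g,n)\notin\{(3,3),(4,3),(3,4)\}$, then $\cP_g[n]$ is generically injective. The map $\cP_3[4]$ is generically finite of degree at most $2$.
\end{thm}

\begin{proof}
Let $f_0$ be as in Section 3. By Proposition \ref{prop:smooth} and Lemma \ref{lem:immersion}, the period map is an immersion at every smooth marked cover. In particular $B$ is defined and $\cP_g[n]$ is generically finite. We apply Lemma \ref{lem:degree}.

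\emph{Case 1: $n\geq5$.} By Propositions \ref{prop:smooth} and \ref{prop:singular}, all marked covers are smooth and equivalent to each other. So the degree is $1$.

\emph{Case 2: $n=4$.} Again all marked covers are smooth. We show that $\psi B\neq B$. The two eigenspaces of $j$ on $V_2$ have dimensions $1$ and $g-2$. Choose non-zero vectors $\omega_+,\omega_-$ in them. Their product is a non-zero element of $H^0(K_C^2)^-$, so by Lemma \ref{lem:immersion} it is the image of some $\rho\in V_1\otimes V_3$. The symmetric tensor $\rho-\omega_+\omega_-$ is conormal to $B$. Its transform $\rho+\omega_+\omega_-$ under $\psi$ is not.

It follows that at most one of $(f',\varphi)$ and $(f',\varphi\psi)$ lies over $B$. By Proposition \ref{prop:smooth}, the degree is $1$ for $g\geq4$ and at most $2$ for $g=3$.

\emph{Case 3: $n=3$, $g\geq6$.} There is one class of smooth marked covers. Suppose that a singular marked cover lies over $B$, and let $D$ be as in Proposition \ref{prop:singular}. By Proposition \ref{prop:group}, the marking identifies $-j$ with a transposition in $S_3$. Deforming $D$ and keeping the nodes, we obtain in $B$ the $(3g-6)$-dimensional family of the varieties $JD\otimes A_2$. It consists of fixed points of $j$. But the fixed locus of $j$ in $B$ is the image of $\cH$, which has dimension $2g-1<3g-6$. So no singular marked cover lies over $B$, and the degree is $1$.

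\emph{Case 4: $(g,n)=(5,3)$.} Let $D$ be a curve of genus $4$ with a simply branched trigonal pencil $A$. The Galois closure of $D\to\PP^1$ gives a cover in $\cH$ with $C_0=D$, and every cover in $\cH$ arises in this way. Its Prym variety is naturally $JD\otimes A_2$; see \cite{Ortega} and \cite[Section 4]{Sh}. For $D$ in a Zariski open subset $\mathcal M^\circ\subset\mathcal M_4$, the curve $D$ has no automorphisms, it has two trigonal pencils, both are simply branched, and the period map is an immersion at both covers. Let $B(D,A)$ be the resulting germ of submanifold at $JD\otimes A_2$. It is invariant under $\pm S_3$.

We have $B=B(C_0,A)$ for one pencil $A$ on $C_0$. Let $A'$ be the other one, and put $B'=B(C_0,A')$. We claim that $B\neq B'$. As $\deg E_1=2$, there are $\alpha,\beta\in V_1$ with $\alpha/\beta=x$. The tensor $\alpha\cdot j\beta-\beta\cdot j\alpha$ is conormal to $B$. The forms $\alpha+j\alpha$ and $\beta+j\beta$ belong to $H^0(K_{C_0})$, and their ratio is the function of degree $3$ defined by $A$. If the tensor were also conormal to $B'$, then $\alpha/\beta$ would be $S_3$-invariant on the second cover too. The same ratio would then factor through the map defined by $A'$, which is absurd.

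By Proposition \ref{prop:smooth}, the two pencils account for all classes of smooth marked covers. So only one class lies over $B$.

Suppose finally that a singular marked cover $(f',\varphi)$ lies over $B$, and let $D$ be as in Proposition \ref{prop:singular}. The isomorphism $\varphi:JC_0\otimes A_2\to JD\otimes A_2$ normalises $S_3$. So, by Torelli's theorem, it is induced up to $\pm S_3$ by an isomorphism $C_0\simeq D$.

Let $\mathcal S$ parametrise the curves in $\mathcal M^\circ$ with a trigonal pencil and with as many marked points as there are branches of nodes on $D$. It is connected, because the Hurwitz space of simply branched triple covers is irreducible. Substituting these pointed curves for $D$ in $f'$ gives a family of stable covers over $\mathcal S$. Consider the set of points of $\mathcal S$ at which the period map of this stable cover factors through the germ attached to the pencil. The set is non-empty. It is open by openness of versality and closed by the identity theorem, so it is all of $\mathcal S$. Hence the period map on $\Delta_{f'}$ factors through $B\cap B'$, which has dimension less than $3g-3$. This contradicts generic finiteness, so the degree is $1$.
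\end{proof}

\section{The Prym map in genus three and degree four}

It remains to show that $\cP_3[4]$ is not generically injective. For half-integer characteristics, we write
\[
\theta\ch{\alpha}{\beta}(\tau)=\sum_{m\in\ZZ^h+\alpha}\exp\big(\pi i\,\tau[m]+2\pi i\,m\cdot\beta\big),\qquad \tau[m]={}^tm\tau m.
\]
We use the Schottky-Jung identities in the form proved by Farkas and Rauch \cite{FR}. Let $\tau$ be the period matrix of a curve in a canonical basis $a_0,\dots,a_h,b_0,\dots,b_h$. Let $\Pi$ be the Prym period matrix of the double cover obtained by cutting along $a_0$. Then there is a constant $c\neq0$ such that, for all $\alpha,\beta\in\{0,\frac12\}^h$,
\begin{equation}\label{eq:SJ}
\theta\ch{\alpha}{\beta}(\Pi)^2=c\ \theta\ch{0&\alpha}{0&\beta}(\tau)\ \theta\ch{0&\alpha}{1/2&\beta}(\tau).
\end{equation}

Let $[f:\tC\to C]\in\cR_3[4]$. Choose a canonical basis on $C$ such that $\tC$ consists of four copies of $C$ cut along $a_0$ and glued cyclically. The lifts of $a_0$ and $4b_0$, together with the cycles $\sigma^la_r,\sigma^lb_r$ for $r=1,2$ and $l\in\ZZ/4$, form a canonical basis on $\tC$. Let $\tau_l$ be the $2\times2$ block of the period matrix of $\tC$ indexed by the copies $0$ and $l$, so that $\tau_{-l}={}^t\tau_l$. Put
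\[
\Pi=\tau_0-\tau_1+\tau_2-\tau_3,\qquad S=\tau_0-\tau_2,\qquad U=\tau_1-\tau_3,\qquad
\Omega=\begin{pmatrix}S&U\\-U&S\end{pmatrix}.
\]
The matrices $\Pi$ and $S$ are symmetric and $U$ is skew, so $(\Pi,S,U)$ lies in a space of dimension $7$.

The lattice of $P(f)$ is spanned by the cycles $(1-\sigma^l)a_r$ and $(1-\sigma^l)b_r$. The periods of $V_k$ on it are given by $\sum_l i^{\pm kl}\tau_l$, that is, by $\Pi$ and $S\pm iU$. Hence \emph{the triple $(\Pi,S,U)$ determines the polarised Prym variety}. If $C'=\tC/\langle\sigma^2\rangle$, then $\Pi$ and $\Omega$ are the Prym period matrices of the double covers $C'\to C$ and $\tC\to C'$.

Index the coordinates of $\CC^4$ by $u\in\frac12\ZZ^2/\ZZ^2$. For each of the ten even characteristics $\epsilon=\ch{\alpha}{\beta}$ in genus $2$, put
\[
Q_\epsilon(v,w)=\sum_u e^{4\pi i\beta\cdot(u+\alpha)}\,v_u\,w_{u+\alpha}.
\]
These ten forms are a basis of the symmetric bilinear forms on $\CC^4$. Define
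\[
\kappa:\CC^4\to\CC^{10},\quad \kappa(v)=\big(Q_\epsilon(v,v)^2\big)_\epsilon,\qquad
v(\Pi)=\big(\theta\ch{u}{0}(2\Pi)\big)_u,\qquad
\Theta(S,U)=\big(\theta\ch{\alpha&\alpha}{\beta&\beta}(\Omega)^2\big)_\epsilon .
\]
The image of $\kappa$ is the cone over the Igusa quartic, and the components of $\Theta$ are squares of Hermitian theta constants of the kind studied in \cite{Matsumoto}. The next lemma says that $\Theta(S,U)$ lies in the tangent hyperplane to the quartic at the point given by $\Pi$.

\begin{lem}\label{lem:SJ}
For the periods of every cover in $\cR_3[4]$, the vector $\Theta(S,U)$ lies in the image of the differential of $\kappa$ at $v(\Pi)$.
\end{lem}

\begin{proof}
Let $\tau$ and $\tau'$ be the period matrices of $C$ and $C'$. Put $v=v(\Pi)$, and for $e\in\{0,\frac12\}$ define $w^e\in\CC^4$ by $w^e_u=\theta\ch{0&u}{e&0}(2\tau)$. In the basis on $C'$ formed by the lifts of $a_0,2b_0$ and the two copies of $a_r,b_r$, we have
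\[
\tau'[(m_0,\,s+d,\,s-d)]=2\tau[(m_0,s)]+2\Pi[d].
\]
Substitute $(m,m')=(s+d,s-d)$ in the theta series, and sort the terms by the class of $d$ modulo $\ZZ^2$. This gives
\begin{align*}
\theta\ch{0&\alpha&\alpha}{e&\beta&\beta}(\tau')&=Q_\epsilon(v,w^e),\\
\theta\ch{\alpha}{\beta}(\Pi)^2&=Q_\epsilon(v,v),\\
\theta\ch{0&\alpha}{0&\beta}(\tau)\,\theta\ch{0&\alpha}{1/2&\beta}(\tau)&=Q_\epsilon(w^{1/2},w^{1/2}).
\end{align*}
In the last formula the substitution is made in the zeroth coordinate too. The terms in which that coordinate is not an integer contain an odd theta constant as a factor, so they vanish.

By \eqref{eq:SJ} for $C'\to C$, the last two lines are proportional. Since the $Q_\epsilon$ form a basis, $w^{1/2}$ is proportional to $v$. Now \eqref{eq:SJ} for $\tC\to C'$ gives
\[
\theta\ch{\alpha&\alpha}{\beta&\beta}(\Omega)^2=c\,Q_\epsilon(v,w^{1/2})\,Q_\epsilon(v,w^0)=c'\,Q_\epsilon(v,v)\,Q_\epsilon(v,w^0),
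\]
with $c'$ independent of $\epsilon$. The vector with these components is a multiple of $d\kappa_v(w^0)$.
\end{proof}

We use the coordinates $(\Pi,Z)$ on the period space, where
\[
Z=S-\Pi+U
\]
ranges over all $2\times2$ matrices. For the periods of a cover, $Z=2(\tau_1-\tau_2)$.

\begin{lem}\label{lem:equation}
Let $\Pi_0$ be a general point of the Siegel space of genus $2$. Near $(\Pi_0,0)$ there is a holomorphic function $\Phi(\Pi,Z)$ which vanishes on the periods of all covers, and such that the quadratic term of $\Phi(\Pi_0,Z)$ at $Z=0$ is non-zero.
\end{lem}

\begin{proof}
Number the coordinates of $\CC^4$ from $0$ to $3$. The components of $\kappa$ span the five independent quartics $\sum v_i^4$, $v_0v_1v_2v_3$ and $v_0^2v_i^2+v_k^2v_l^2$, where $\{i,k,l\}=\{1,2,3\}$. So the image of $\kappa$ lies in no linear space of dimension $4$. Hence, for general $v$, the second derivatives of $\kappa$ at $v$ do not all lie in $\im d\kappa_v$.

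The map $\Pi\mapsto[v(\Pi)]\in\PP^3$ is a local isomorphism at a general point \cite{Igusa}. We can therefore choose linear forms $\ell_\Pi$ on $\CC^{10}$, holomorphic in $\Pi$ near $\Pi_0$, such that $\ell_\Pi$ vanishes on $\im d\kappa_{v(\Pi)}$ and $\ell_{\Pi_0}\circ\kappa$ vanishes to order exactly $2$ at $v(\Pi_0)$. Put $\Phi=\ell_\Pi(\Theta(S,U))$. It vanishes on the periods of covers by Lemma \ref{lem:SJ}.

For $U=0$ the matrix $\Omega$ is block diagonal, so $\Theta(S,0)=(\theta[\epsilon](S)^4)_\epsilon=\kappa(v(S))$. Thus the restriction of $\Phi$ to $\{\Pi=\Pi_0,\ U=0\}$ vanishes to order exactly $2$ at $S=\Pi_0$.
\end{proof}

\begin{thm}\label{thm:two}
The Prym map $\cP_3[4]$ has degree $2$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, it is enough to find a non-empty open set of covers, in the classical topology, none of which is alone in its fibre.

Let $N$ be a curve of genus $2$ with a canonical basis, period matrix $\tau_N$ and column of normalised differentials $\omega$. Let $p,q\in N$ be distinct points with local coordinates $z,z'$. Take four copies of $N$, and plumb $p$ on the copy $l$ to $q$ on the copy $l+1$ by the equation $zz'=s$. For small $s\neq0$ this is an \'etale cyclic cover of a smoothing of the nodal curve $N/(p\sim q)$.

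For normalised differentials $\alpha,\beta$ without residues at the nodes, the corresponding entry of the period matrix is holomorphic in $(N,p,q,s)$. Its derivative at $s=0$ is a universal non-zero constant $c$ times the sum of $\alpha(p)\beta(q)+\alpha(q)\beta(p)$ over the nodes \cite{Yamada,HN}. With $M=\omega(p)\,{}^t\omega(q)$, this gives
\[
\tau_0=\tau_N+O(s^2),\qquad \tau_1=csM+O(s^2),\qquad \tau_2=O(s^2).
\]
Therefore
\begin{equation}\label{eq:plumbing}
\Pi=\tau_N+O(s),\qquad Z=2cs\,\big(M+O(s)\big).
\end{equation}

Let $N_0$ be general, put $\Pi_0=\tau_{N_0}$, and take $\Phi$ from Lemma \ref{lem:equation}. Write $\Phi=\sum_d\Phi_d$, with $\Phi_d$ homogeneous of degree $d$ in $Z$. By \eqref{eq:plumbing}, the lowest non-zero $\Phi_d$ vanishes at all the points $(\tau_N,M)$. For fixed $N$, the points $[M]$ are dense in the smooth quadric $\{\det Z=0\}\subset\PP^3$. It follows that $\Phi_0=\Phi_1=0$ and
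\[
\Phi_2=\lambda(\Pi)\det Z,\qquad\lambda(\Pi_0)\neq0.
\]

Now blow up the subspace $Z=0$. Near the fibre over $(\Pi_0,0)$, the strict transform $\mathcal Y$ of $\{\Phi=0\}$ meets the exceptional divisor transversally, in the smooth family of quadrics $\det Z=0$. So $\mathcal Y$ is smooth of dimension $6$ there.

By \eqref{eq:plumbing}, the period map lifts to a holomorphic map from the six-dimensional space of parameters $(N,p,q,s)$ to $\mathcal Y$. It pulls the exceptional divisor back to $\{s=0\}$ with multiplicity one. If we identify the quadric with $\PP^1\times\PP^1$, its restriction to $\{s=0\}$ is
\[
(N,p,q)\longmapsto\big(\tau_N,[\omega(p)],[\omega(q)]\big).
\]
So the lifted map is a local isomorphism at $(N_0,p,q,0)$ whenever $p$ and $q$ are not Weierstrass points.

Choose general points $p,q\in N_0$, and let $\iota$ be the hyperelliptic involution of $N_0$. The parameters $(N_0,p,q,0)$ and $(N_0,p,\iota q,0)$ have the same image in $\mathcal Y$, and the lifted map is a local isomorphism at both. So every smooth cover near the first has the same periods $(\Pi,S,U)$ as a smooth cover near the second. The two covers then have isomorphic polarised Prym varieties.

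Since $\Aut(N_0)=\langle\iota\rangle$, the stable curves $N_0/(p\sim q)$ and $N_0/(p\sim\iota q)$ are not isomorphic. The base curves of our two covers lie in disjoint neighbourhoods of these points of $\overline{\mathcal M}_3$, so the covers are not isomorphic.
\end{proof}

\subsection*{Open questions}

Theorem \ref{thm:two} gives a birational involution of $\cR_3[4]$, but the proof does not describe it geometrically. A natural candidate is Donagi's involution on \'etale double covers of curves of genus $5$ \cite{Donagi}, applied to $\tC\to\tC/\langle\sigma^2\rangle$. We have not proved that the two agree.

Our argument computes the degree of the Prym map and describes only special fibres. It does not reconstruct a general cover from its Prym variety, and it does not decide for which pairs $(g,n)$ the map is injective on all of $\cR_g[n]$.

\begin{thebibliography}{BNOS}

\bibitem[ACV]{ACV} D. Abramovich, A. Corti and A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003), 3547--3618.

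\bibitem[BNOS]{BNOS} P. Bor\'owka, J. C. Naranjo, A. Ortega and A. Shatsila, \emph{Finiteness and injectivity of Prym maps for cyclic coverings}, arXiv:2510.01330.

\bibitem[BS]{BS} P. Bor\'owka and A. Shatsila, \emph{Generic Prym-Torelli theorem for cyclic coverings}, arXiv:2611.40838.

\bibitem[Don]{Donagi} R. Donagi, \emph{The fibers of the Prym map}, Contemp. Math. 136 (1992), 55--125.

\bibitem[DS]{DS} R. Donagi and R. Smith, \emph{The structure of the Prym map}, Acta Math. 146 (1981), 25--102.

\bibitem[Fab]{Faber} C. Faber, \emph{Prym varieties of triple cyclic covers}, Math. Z. 199 (1988), 61--79.

\bibitem[FR]{FR} H. M. Farkas and H. E. Rauch, \emph{Period relations of Schottky type on Riemann surfaces}, Ann. of Math. 92 (1970), 434--461.

\bibitem[FS]{FS} R. Friedman and R. Smith, \emph{The generic Torelli theorem for the Prym map}, Invent. Math. 67 (1982), 473--490.

\bibitem[HN]{HN} X. Hu and C. Norton, \emph{General variational formulas for Abelian differentials}, Int. Math. Res. Not. (2020), 3540--3581.

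\bibitem[Igu]{Igusa} J. Igusa, \emph{On Siegel modular forms of genus two (II)}, Amer. J. Math. 86 (1964), 392--412.

\bibitem[LO]{LO} H. Lange and A. Ortega, \emph{Prym varieties of cyclic coverings}, Geom. Dedicata 150 (2011), 391--403.

\bibitem[Mat]{Matsumoto} K. Matsumoto, \emph{Theta functions on the bounded symmetric domain of type $I_{2,2}$ and the period map of a $4$-parameter family of K3 surfaces}, Math. Ann. 295 (1993), 383--409.

\bibitem[Mum]{Mumford} D. Mumford, \emph{Prym varieties I}, in: Contributions to Analysis, Academic Press, 1974, 325--350.

\bibitem[NOPS]{NOPS} J. C. Naranjo, A. Ortega, G. P. Pirola and I. Spelta, \emph{Simplicity of some Jacobians with many automorphisms}, preprint, 2024.

\bibitem[Ort]{Ortega} A. Ortega, \emph{Vari\'et\'es de Prym associ\'ees aux rev\^etements $n$-cycliques d'une courbe hyperelliptique}, Math. Z. 245 (2003), 97--103.

\bibitem[Sha]{Sh} A. Shatsila, \emph{Theta-duality and Prym-Torelli for cyclic covers of hyperelliptic curves}, arXiv:2609.14135.

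\bibitem[Yam]{Yamada} A. Yamada, \emph{Precise variational formulas for abelian differentials}, Kodai Math. J. 3 (1980), 114--143.

\end{thebibliography}

\end{document}
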